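\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\J}{{\cal J}}
\newcommand{\E}{{\cal E}}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}[corollary]{Theorem}
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[corollary]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf A short proof of multiplicity for some\\ symmetric supercritical problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self--contained proof of a theorem of Candela, Palmieri and Salvatore on the functionals
\[
\J(u)\ =\ \int_\Omega A(x,u,\nabla u)\,dx-\int_\Omega G(x,u)\,dx,\qquad u\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega),
\]
where $\Omega\subset\R^N$ is a bounded domain, $1<p<N$, the principal part dominates $(1+|u|^{ps})|\nabla u|^p$, and $G$ may have any growth exponent below $p^*(s+1)$. The theorem states that, if $\J$ is even, its critical levels are unbounded. The same argument yields their Mountain Pass solution in the non--symmetric case.

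We add to $\J$ the term $\frac\eps p|\nabla u|_r^p$ with $r>N$. The new functional satisfies the ordinary Palais--Smale condition. One test function bounds its critical points uniformly, and a second one lets $\eps$ go to zero with no loss of energy.
\end{abstract}

\section{Introduction}\label{secintro}

We consider the quasilinear problem
\begin{equation}\label{euler}
\left\{
\begin{array}{ll}
-{\rm div}(a(x,u,\nabla u))+A_t(x,u,\nabla u)=g(x,u)&\hbox{in $\Omega$,}\\
u=0&\hbox{on $\partial\Omega$,}
\end{array}\right.
\end{equation}
on a bounded domain $\Omega\subset\R^N$. Here $A=A(x,t,\xi)$ has growth $p\in\,]1,N[$ in $\xi$, and
\[
a=\nabla_\xi A,\qquad A_t=\frac{\partial A}{\partial t},\qquad G(x,t)=\int_0^tg(x,\tau)\,d\tau .
\]
Its bounded weak solutions are the critical points of
\begin{equation}\label{funct}
\J(u)=\int_\Omega A(x,u,\nabla u)\,dx-\int_\Omega G(x,u)\,dx
\quad\hbox{in}\quad X=W^{1,p}_0(\Omega)\cap L^\infty(\Omega).
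\end{equation}

The difficulty is that, in general, $\J$ is not differentiable on $W^{1,p}_0(\Omega)$, while on $X$ it fails the Palais--Smale condition. One remedy is a critical point theory for non--differentiable functionals (see \cite{AB,Ca} and, recently, \cite{Ma}). Another, due to Candela and Palmieri \cite{CP2,CP3}, is to remain in $X$ and weaken the compactness condition. By the second route, Candela, Palmieri and Salvatore \cite{CPS} showed that the growth of $A$ in $t$ allows $g$ to exceed the critical exponent $p^*=\frac{Np}{N-p}$. Their general statements require several hypotheses and are given in Section \ref{secmain}, where the main one is Theorem \ref{molti}. For the model
\begin{equation}\label{model}
A(x,t,\xi)=\frac1p\,\big(A_1(x)+A_2(x)|t|^{ps}\big)|\xi|^p,\qquad g(x,t)=|t|^{\mu-2}t,
\end{equation}
it reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{CPS}}]\label{mod0}
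Suppose that $A_1,A_2\in L^\infty(\Omega)$ have positive essential infima and that
\[
2<1+p<p(s+1)<\mu<p^*(s+1).
\]
Then \eqref{euler}, with the data \eqref{model}, has infinitely many bounded weak solutions.
\end{theorem}

The proof in \cite{CPS} rests on a weak Cerami--Palais--Smale condition. This is verified in five steps, three of which are referred to \cite{CP2}. The proof also uses a deformation lemma for that condition from \cite{CP3}, a boundedness theorem from \cite{LU}, the Krasnoselskii genus, and a splitting of $W^{1,p}_0(\Omega)$ built in \cite{CP2}. The later paper \cite{CPeS} follows the same scheme, and we know of no other proof of the general theorem.

None of these tools is needed here. We apply the classical minimax principle to
\[
\J_\eps(u)=\J(u)+\frac\eps p\,|\nabla u|_r^p\qquad\hbox{on $W^{1,r}_0(\Omega)$, $\ r>N$.}
\]
Three observations keep the argument short.
\begin{itemize}
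\item The added term is $p$--homogeneous, so it does not disturb the superlinear structure, and it controls the uniform norm. The Palais--Smale condition then follows from convexity.
\item The critical points of $\J_\eps$ are known to be bounded, so we only have to estimate their maximum. Near the maximum every power of $|u|$ is comparable to a constant, and no iteration is required.
\item All the symmetric minimax levels can be estimated on the unit sphere of one Lebesgue space, so no splitting of the Sobolev space is required.
\end{itemize}
Apart from basic facts on Sobolev spaces, we quote only the classical deformation theorem and the Borsuk--Ulam theorem.

The ingredients have a history. Obtaining solutions of such equations as limits of a higher--growth regularization is the method of Liu, Liu and Wang \cite{LLW1,LLW2}, developed for $p=2$; this is the work closest to ours in method. As far as we recall, regularizing by a power of a $W^{1,r}$ norm also occurs in that line of work (see \cite{JLW,LLW2}), and we claim no novelty for it. The exponential test function and the monotonicity argument in Proposition \ref{limit} go back to Boccardo, Murat and Puel \cite{BMP}; see \cite{DP} for the form used here. The differential inequality in Proposition \ref{bound} is a classical device \cite[Chapter II, \S5]{LU}. The linking is a variant of the one in the Fountain Theorem \cite[Chapter 3]{Wi}. The energy estimate and the use of $|u|^su$ are as in \cite{CPS}. Our contribution is to combine these ideas into a short proof under the general hypotheses of \cite{CPS}.

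The multiplicity theorem is proved exactly as stated in \cite{CPS}. The companion existence theorem is proved under the normalization $\J(0)=0$, which the proof in \cite{CPS} also uses (see Remark \ref{normal}).
\smallskip

Section \ref{secabs} recalls the minimax principle and an intersection lemma. Section \ref{secvar} lists the hypotheses and studies $\J_\eps$ and its limit. Section \ref{secmain} contains the main theorems and their proofs.

\section{Abstract setting}\label{secabs}

Let $E$ be a real Banach space. A functional $I\in C^1(E,\R)$ satisfies $(PS)$ if every sequence $(u_n)_n$ with $(I(u_n))_n$ bounded and $dI(u_n)\to0$ has a convergent subsequence.

Let $D_0\subset D$ be nonempty compact subsets of $E$. We say that $(D,D_0)$ {\sl links} a set $S\subset E$ if $\gamma(D)\cap S\ne\emptyset$ for every continuous $\gamma:D\to E$ which is the identity on $D_0$. If $D$ and $D_0$ are symmetric and this holds for every odd such $\gamma$, we say that $(D,D_0)$ {\sl links $S$ symmetrically}. The following principle is classical (see \cite{AR,Ra}).

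\begin{theorem}\label{minimax}
Let $I\in C^1(E,\R)$ satisfy $(PS)$. Assume that $(D,D_0)$ links $S$, or that $I$ is even and $(D,D_0)$ links $S$ symmetrically. If $\max_{D_0}I<\inf_SI$, then $I$ has a critical level in $[\inf_SI,\max_DI]$.
\end{theorem}

\begin{proof}
The number $\beta=\inf_\gamma\max_DI\circ\gamma$, with $\gamma$ ranging over the relevant class of maps, lies in this interval. Suppose it is not critical. The deformation theorem \cite[Theorem A.4]{Ra} gives $\delta>0$ and a continuous $\psi:E\to E$, odd if $I$ is even, which fixes each point of $\{I\le\max_{D_0}I\}$ and maps $\{I\le\beta+\delta\}$ into $\{I\le\beta-\delta\}$. Composing $\psi$ with an almost optimal $\gamma$ contradicts the definition of $\beta$.
\end{proof}

\begin{lemma}[Intersection Lemma]\label{int}
Let $|\cdot|_*$ be a continuous norm on $E$, let $f_1,\dots,f_n\in E'$, and let $V\subset E$ be a subspace of dimension $n+1$. For $R>1$, put $D=\{u\in V:|u|_*\le R\}$ and $D_0=\{u\in V:|u|_*=R\}$. Then $(D,D_0)$ links symmetrically the set
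\[
S=\{u\in E:\ |u|_*=1,\ f_1(u)=\dots=f_n(u)=0\}.
\]
\end{lemma}

\begin{proof}
Let $\gamma:D\to E$ be odd, continuous and the identity on $D_0$. The set $U=\{u\in D:|\gamma(u)|_*<1\}$ misses $D_0$. Hence it is a bounded, open, symmetric neighborhood of $0$ in $V$, and $|\gamma(u)|_*=1$ on $\partial U$. By the Borsuk--Ulam theorem, the odd continuous map $(f_1\circ\gamma,\dots,f_n\circ\gamma):\partial U\to\R^n$ has a zero.
\end{proof}

\section{Variational setting and first properties}\label{secvar}

We write $|\cdot|_m$ for the norm of $L^m(\Omega)$ and $|B|$ for the measure of a set $B$. Integrals are over $\Omega$ unless otherwise indicated. The letters $c$, $C$ denote positive constants which may change from line to line and never depend on $\eps$.

The hypotheses are those of \cite{CPS}. There are constants $s\ge0$, $\mu>p$, $q\ge1$, $R_0\ge1$ and $\alpha_i,\eta_j,a_j>0$ such that the following hold, for $x$ outside a null set and with $A$, $a$, $A_t$ evaluated at $(x,t,\xi)$:
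\begin{itemize}
\item[$(H_0)$] $A$ is measurable in $x$ and $C^1$ in $(t,\xi)$;
\item[$(H_1)$] for each $M>0$ there is $C_M$ such that $|A_t|\le C_M(1+|\xi|^p)$ and $|a|\le C_M(1+|\xi|^{p-1})$ if $|t|\le M$;
\item[$(H_2)$] $A\le\eta_1\,a\cdot\xi$ \ if $|(t,\xi)|\ge R_0$;
\item[$(H_3)$] $|A|\le\eta_2$ \ if $|(t,\xi)|\le R_0$;
\item[$(H_4)$] $a\cdot\xi\ge\alpha_1(1+|t|^{ps})|\xi|^p$ \ for all $(t,\xi)$;
\item[$(H_5)$] $a\cdot\xi+A_t\,t\ge\alpha_2\,a\cdot\xi$ \ if $|(t,\xi)|\ge R_0$;
\item[$(H_6)$] $\mu A-a\cdot\xi-A_t\,t\ge\alpha_3\,a\cdot\xi$ \ if $|(t,\xi)|\ge R_0$;
\item[$(H_7)$] $[a(x,t,\xi)-a(x,t,\xi^*)]\cdot[\xi-\xi^*]>0$ \ for all $t$ and all $\xi\ne\xi^*$;
\item[$(G_0)$] $g$ is measurable in $x$ and continuous in $t$;
\item[$(G_1)$] $|g(x,t)|\le a_1+a_2|t|^{q-1}$ \ for all $t$;
\item[$(G_2)$] $0<\mu G(x,t)\le g(x,t)t$ \ if $|t|\ge R_0$.
\end{itemize}
Finally, we require
\begin{equation}\label{sub}
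q<\kappa:=p^*(s+1).
\end{equation}
These conditions are in force from now on. Since $q$ can be increased in $(G_1)$, we may suppose $q>p(s+1)$.

The functions $A$, $a$, $A_t$, $g$, $G$ are bounded where $|(t,\xi)|\le R_0$, and adding $(H_5)$ to $(H_6)$ gives $\mu A\ge(\alpha_2+\alpha_3)\,a\cdot\xi$ elsewhere. Hence, for all $(t,\xi)$,
\begin{gather}
c\,(1+|t|^{ps})|\xi|^p-C\ \le\ A\ \le\ \eta_1\,a\cdot\xi+C,\label{pt1}\\
a\cdot\xi+A_t\,t\ \le\ \mu A-\alpha_3\,a\cdot\xi+C,\qquad \mu G\le g\,t+C.\label{pt2}
\end{gather}
In particular, $|A|\le C_M(1+|\xi|^p)$ if $|t|\le M$. By dominated convergence, $\J$ is of class $C^1$ on $X$, with
\[
\langle d\J(u),v\rangle=\int a(x,u,\nabla u)\cdot\nabla v+\int\big(A_t(x,u,\nabla u)-g(x,u)\big)v .
\]

For $u\in X$ we set
\[
\E(u)=\int(1+|u|^{ps})|\nabla u|^p .
\]
The Sobolev inequality, applied to $|u|^su$, gives
\begin{equation}\label{sob}
|u|_\kappa^{p(s+1)}\le C\,\E(u).
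\end{equation}

\begin{remark}\label{mono}
Let $(u_n)_n$ be bounded in $X$, with $u_n\to u$ weakly in $W^{1,p}_0(\Omega)$ and a.e. Put
\[
\omega_n=[a(x,u_n,\nabla u_n)-a(x,u_n,\nabla u)]\cdot\nabla(u_n-u),
\]
which is nonnegative by $(H_7)$. Since $a(x,u_n,\nabla u)$ converges strongly in $L^{p'}$ by $(H_1)$, we have
\[
\int a(x,u_n,\nabla u_n)\cdot\nabla(u_n-u)=\int\omega_n+o(1).
\]
\end{remark}

Now fix $r>N$ and let $E=W^{1,r}_0(\Omega)$, with the uniformly convex norm $\|u\|=|\nabla u|_r$. This space embeds continuously in $X$ and compactly in $L^\infty(\Omega)$. By truncating smooth approximations, we see that
\begin{equation}\label{dense}
\begin{array}{l}
\hbox{each $u\in X$ is the limit, in $W^{1,p}_0(\Omega)$ and a.e.,}\\
\hbox{of functions $v_j\in E$ with $|v_j|_\infty\le|u|_\infty$.}
\end{array}
\end{equation}
The functional $P(u)=\frac1p\|u\|^p$ is convex and $C^1$ on $E$, with $dP(0)=0$ and, for $u\neq0$,
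\[
\langle dP(u),v\rangle=\|u\|^{p-r}\int|\nabla u|^{r-2}\nabla u\cdot\nabla v .
\]
For $0<\eps\le1$ we define
\[
\J_\eps=\J+\eps P\ \in\ C^1(E,\R).
\]
From $\mu>p$, \eqref{pt2} and $(H_4)$ we obtain
\begin{equation}\label{energy}
\mu\J_\eps(u)-\langle d\J_\eps(u),u\rangle\ \ge\ c\,\big(\eps\|u\|^p+\E(u)\big)-C\qquad\hbox{for all $u\in E$.}
\end{equation}

\begin{proposition}\label{ps}
Each $\J_\eps$ satisfies $(PS)$ in $E$.
\end{proposition}

\begin{proof}
By \eqref{energy}, a Palais--Smale sequence $(u_n)_n$ is bounded in $E$. Along a subsequence, $u_n\to u$ weakly in $E$ and uniformly. As $A_t(x,u_n,\nabla u_n)-g(x,u_n)$ is bounded in $L^1(\Omega)$, its product with $u_n-u$ tends to $0$ in $L^1(\Omega)$. Thus Remark \ref{mono} and the convexity of $P$ give
\[
o(1)=\langle d\J_\eps(u_n),u_n-u\rangle\ \ge\ \eps\big(P(u_n)-P(u)\big)+o(1).
\]
So $\limsup\|u_n\|\le\|u\|$, and $u_n\to u$ in $E$ by uniform convexity.
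\end{proof}

The next estimate is the only point of this section where \eqref{sub} is used.

\begin{proposition}\label{bound}
For each $K\in\R$ there is $C_K$, independent of $\eps$, such that
\[
d\J_\eps(u)=0,\quad\J_\eps(u)\le K\qquad\Longrightarrow\qquad\eps\|u\|^p+\E(u)+|u|_\infty\le C_K .
\]
\end{proposition}

\begin{proof}
Constants may depend on $K$. By \eqref{energy} and \eqref{sob}, the quantities $\eps\|u\|^p$, $\E(u)$ and $|u|_\kappa$ are bounded. It remains to estimate the finite number $M=|u|_\infty$, and we may suppose $M>2R_0$.

For $M/2\le k<M$, let $\Omega_k=\{|u|>k\}$ and test the equation with $w=(|u|-k)^+\,{\rm sign}\,u\in E$. This function vanishes outside $\Omega_k$. On $\Omega_k$ we have $\nabla w=\nabla u$ and $w=\lambda u$, where $\lambda=1-k/|u|\in\,]0,1[$. Hence $\langle dP(u),w\rangle\ge0$. Moreover, on $\Omega_k$, conditions $(H_4)$, $(H_5)$ and $(G_1)$ give $|g(x,u)w|\le CM^q$ and
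\[
a\cdot\nabla w+A_t\,w=(1-\lambda)\,a\cdot\nabla u+\lambda\,(a\cdot\nabla u+A_t\,u)\ \ge\ c\,M^{ps}|\nabla u|^p .
\]
Therefore
\[
\int_{\Omega_k}|\nabla u|^p\le CM^{q-ps}|\Omega_k| .
\]

Put $y(k)=\int(|u|-k)^+=\int_k^M|\Omega_\tau|\,d\tau$. H\"older's inequality and the embedding $W^{1,1}_0(\Omega)\hookrightarrow L^{N/(N-1)}(\Omega)$ yield
\[
y(k)\ \le\ C|\Omega_k|^{\frac1N}\int_{\Omega_k}|\nabla u|\ \le\ B\,|\Omega_k|^{\frac{N+1}N},\qquad B=CM^{\frac qp-s}.
\]
The function $y$ is Lipschitz and positive on $[M/2,M[$, with $y'(k)=-|\Omega_k|$ a.e. So the last inequality says that
\[
-\big(y^{\frac1{N+1}}\big)'\ \ge\ \frac1{N+1}\,B^{-\frac N{N+1}}\qquad\hbox{a.e. in $[M/2,M[$.}
\]
We integrate over this interval and use $y(M/2)\le(M/2)^{1-\kappa}|u|_\kappa^\kappa$ to get
\[
M^{N+1}\ \le\ CB^N\,y(M/2)\ \le\ C\,M^{\frac{Nq}p-Ns+1-\kappa}.
\]
Since $N(s+1)+\kappa=N\kappa/p$, this reads $M^{N(\kappa-q)/p}\le C$. By \eqref{sub}, $M$ is bounded.
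\end{proof}

\begin{proposition}\label{limit}
Let $\eps_n\to0$ and let $u_n\in E$ satisfy $d\J_{\eps_n}(u_n)=0$ and $\J_{\eps_n}(u_n)\to\beta\in\R$. Then $\J$ has a critical point $u\in X$ with $\J(u)=\beta$.
\end{proposition}

\begin{proof}
Write $a_n=a(x,u_n,\nabla u_n)$ and $b_n=A_t(x,u_n,\nabla u_n)-g(x,u_n)$. By Proposition \ref{bound}, $(u_n)_n$ is bounded in $X$, say $|u_n|_\infty\le M$, and $\eps_n\|u_n\|^p\le C$. In particular,
\begin{equation}\label{small}
\eps_n\|u_n\|^{p-1}\le C\eps_n^{1/p}\to0 .
\end{equation}
Along a subsequence, $u_n\to u$ weakly in $W^{1,p}_0(\Omega)$ and a.e., with $|u|_\infty\le M$, and $a_n\rightharpoonup\sigma$ weakly in $L^{p'}$. Let $\omega_n$ be as in Remark \ref{mono}.
\smallskip

\noindent{\sl Step 1: $\eps_n\|u_n\|^p+\int\omega_n\to0$.}
By $(H_1)$, $(H_4)$ and $(G_1)$, there is $L>0$ such that $|b_n|\le L(1+a_n\cdot\nabla u_n)$. Define
\[
\varphi(t)=\int_0^te^{L|\tau|}d\tau,\qquad\hbox{so that}\qquad\varphi'=1+L|\varphi| .
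\]
Fix $v\in E$ with $|v|_\infty\le M$, put $z_n=u_n-v$, and test with $\varphi(z_n)\in E$. Since $1\le\varphi'(z_n)\le e^{2LM}$, H\"older's inequality gives
\[
\langle dP(u_n),\varphi(z_n)\rangle\ \ge\ \|u_n\|^p-e^{2LM}\|u_n\|^{p-1}\|v\| .
\]
The identity $\varphi'-L|\varphi|=1$ gives
\[
\langle d\J(u_n),\varphi(z_n)\rangle\ \ge\ \int a_n\cdot\nabla u_n-\int\varphi'(z_n)\,a_n\cdot\nabla v-L\int|\varphi(z_n)| .
\]
We insert these bounds in $\langle d\J_{\eps_n}(u_n),\varphi(z_n)\rangle=0$. By \eqref{small} and dominated convergence,
\[
\limsup_{n\to+\infty}\Big(\eps_n\|u_n\|^p+\int a_n\cdot\nabla u_n\Big)\ \le\ \int\varphi'(u-v)\,\sigma\cdot\nabla v+L\int|\varphi(u-v)| .
\]
Now let $v\to u$ as in \eqref{dense}. The right--hand side tends to $\int\sigma\cdot\nabla u=\lim_n\int a_n\cdot\nabla u$, and the claim follows from Remark \ref{mono}.
\smallskip

\noindent{\sl Step 2: convergence of the gradients.}
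Along a further subsequence, $\omega_n\to0$ a.e. and $\omega_n\le h$ for some $h\in L^1(\Omega)$. By $(H_4)$,
\[
\alpha_1|\nabla u_n|^p\ \le\ a_n\cdot\nabla u_n=\omega_n+a_n\cdot\nabla u+a(x,u_n,\nabla u)\cdot\nabla(u_n-u),
\]
so $(H_1)$ and Young's inequality give
\begin{equation}\label{dom}
|\nabla u_n|^p\le C(1+h+|\nabla u|^p).
\end{equation}
Thus $(\nabla u_n(x))_n$ is bounded for a.e.\ $x$. Each of its cluster points $\xi$ satisfies
\[
[a(x,u(x),\xi)-a(x,u(x),\nabla u(x))]\cdot[\xi-\nabla u(x)]=0,
\]
whence $\xi=\nabla u(x)$ by $(H_7)$. So $\nabla u_n\to\nabla u$ a.e.
\smallskip

\noindent{\sl Step 3: conclusion.}
By \eqref{dom} and dominated convergence, $\J(u_n)\to\J(u)$ and $\langle d\J(u_n),v\rangle\to\langle d\J(u),v\rangle$ for each $v\in X$. Since $\eps_nP(u_n)\to0$ by Step 1, we get $\J(u)=\beta$. For $v\in E$, \eqref{small} gives
\[
|\langle d\J(u_n),v\rangle|=\eps_n|\langle dP(u_n),v\rangle|\le\eps_n\|u_n\|^{p-1}\|v\|\to0 .
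\]
Hence $\langle d\J(u),v\rangle=0$ for all $v\in E$, and then for all $v\in X$ by \eqref{dense}.
\end{proof}

\begin{corollary}\label{crit}
Assume that, in $E$, the pair $(D,D_0)$ links $S$, or that $\J$ is even and $(D,D_0)$ links $S$ symmetrically. If $\max_{D_0}\J_1<\inf_S\J$, then $\J$ has a critical point $u\in X$ with $\J(u)\ge\inf_S\J$.
\end{corollary}

\begin{proof}
We have $\J\le\J_\eps\le\J_1$. By Theorem \ref{minimax} and Proposition \ref{ps}, each $\J_\eps$ has a critical level in the fixed interval $[\inf_S\J,\max_D\J_1]$. Choose $\eps_n\to0$ along which these levels converge, and apply Proposition \ref{limit}.
\end{proof}

\section{Existence and multiplicity results}\label{secmain}

We now state the two general results, which correspond to Theorems 4.1 and 4.3 of \cite{CPS}. We denote by $\lambda_1>0$ the best constant in the inequality $\lambda_1|u|_p^p\le|\nabla u|_p^p$ on $W^{1,p}_0(\Omega)$.

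\begin{theorem}\label{esisto}
Let $(H_0)$--$(H_7)$, $(G_0)$--$(G_2)$ and \eqref{sub} hold, with the normalization $\J(0)=0$. Suppose also that, for some $\alpha_4>0$,
\begin{itemize}
\item[$(H_8)$] $A(x,t,\xi)\ge\alpha_4(1+|t|^{ps})|\xi|^p$ for a.e.\ $x$ and all $(t,\xi)$;
\item[$(G_3)$] $\displaystyle\limsup_{t\to0}\frac{g(x,t)}{|t|^{p-2}t}<p\,\alpha_4\lambda_1$ uniformly for a.e.\ $x$.
\end{itemize}
Then \eqref{euler} has a nontrivial bounded weak solution.
\end{theorem}

\begin{remark}\label{normal}
In \cite{CPS} the condition $\J(0)=\int A(x,0,0)\,dx=0$ is adopted in the proof, as involving no loss of generality. We put it in the statement because subtracting $A(x,0,0)$ from $A$ need not preserve $(H_8)$, and we do not claim Theorem \ref{esisto} without it.

Dropping it would change the nature of the problem. Take $p=2$, $s=0$, $2<\mu<q<2^*$, any $h\in L^\infty(\Omega)$, a constant $K>|h|_\infty$, and a cut--off $\chi\in C^\infty_c(]-1,1[)$ with $\chi\ge0$ and $\chi=1$ near $0$. Then
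\[
A=\tfrac12|\xi|^2+\chi(t)\big(K-h(x)t\big),\qquad G=\tfrac1q|t|^q+(1-\chi(t))\big(h(x)t-K\big)
\]
satisfy all the other hypotheses for large $R_0$, and \eqref{euler} becomes $-\Delta u=|u|^{q-2}u+h$ with an arbitrary forcing term. The next theorem needs no normalization.
\end{remark}

\begin{theorem}\label{molti}
Let $(H_0)$--$(H_7)$, $(G_0)$--$(G_2)$ and \eqref{sub} hold. Suppose that, for a.e.\ $x$, $A(x,\cdot,\cdot)$ is even and $g(x,\cdot)$ is odd. Then $\J$ has critical points $u_n\in X$ with $\J(u_n)\nearrow+\infty$. In particular, \eqref{euler} has infinitely many bounded weak solutions.
\end{theorem}

Two geometric facts are needed. Fix a dense sequence $(f_j)_j$ in $L^{q'}(\Omega)$ and put
\[
S_n=\Big\{u\in E:\ |u|_q=1,\ \int f_j\,u=0\ \hbox{ for $j=1,\dots,n$}\Big\}.
\]

\begin{proposition}\label{geo1}
$\inf_{S_n}\J\to+\infty$ as $n\to+\infty$.
\end{proposition}

\begin{proof}
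The infima are nondecreasing, so otherwise there are $u_n\in S_n$ with $\J(u_n)\le C$. By \eqref{pt1} and $(G_1)$, we have $\J(u)\ge c\,\E(u)-C$ when $|u|_q=1$. Hence $(u_n)_n$ is bounded in $W^{1,p}_0(\Omega)$ and, by \eqref{sob}, in $L^\kappa(\Omega)$. As $q<\kappa$, Rellich's theorem and interpolation give a subsequence converging in $L^q(\Omega)$. Its limit has norm $1$ and is annihilated by every $f_j$, which is impossible.
\end{proof}

\begin{proposition}\label{geo2}
If $V\subset E$ is a finite dimensional subspace, then $\J_1(u)\to-\infty$ as $\|u\|\to+\infty$ in $V$.
\end{proposition}

\begin{proof}
Since $a\cdot\xi\ge0$, we may enlarge $\eta_1$ so that $\theta=\mu-\alpha_3/\eta_1$ lies in $]p,\mu[$. By \eqref{pt1} and \eqref{pt2}, there is $C_0>0$ with $a\cdot\xi+A_t\,t\le\theta(A+C_0)$ for all $(t,\xi)$. Thus $\tau^{-\theta}(A(x,\tau t,\tau\xi)+C_0)$ is nonincreasing in $\tau>0$.

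Similarly, $(G_2)$ shows that $\tau^{-\mu}G(x,\pm\tau)$ is nondecreasing in $\tau\ge R_0$. Hence $G(x,t)\ge\eta(x)|t|^\mu-C$ for all $t$, where $\eta(x)=R_0^{-\mu}\min_\pm G(x,\pm R_0)$ is bounded and positive a.e.

For $v\in V$ with $\|v\|=1$ and for $\tau\ge1$, it follows that
\[
\J_1(\tau v)\ \le\ C\tau^\theta-\tau^\mu\int\eta\,|v|^\mu .
\]
The last integral has a positive minimum on the unit sphere of $V$, and $\theta<\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{esisto}]
By $(G_1)$ and $(G_3)$, there is $\lambda\in\,]0,p\alpha_4\lambda_1[$ such that $G(x,t)\le\frac\lambda p|t|^p+C|t|^q$. Then $(H_8)$ and \eqref{sob} give
\[
\J(u)\ \ge\ \Big(\alpha_4-\frac\lambda{p\lambda_1}\Big)\E(u)-C\,\E(u)^{\frac q{p(s+1)}} .
\]
As $q>p(s+1)$, for small $\rho>0$ the set $S=\{u\in E:\E(u)=\rho\}$ satisfies $\inf_S\J>0$. Proposition \ref{geo2}, applied to a line, gives $e\in E$ with $\E(e)>\rho$ and $\J_1(e)\le0$. Let $D$ be the segment from $0$ to $e$ and let $D_0=\{0,e\}$. Since $\E$ is continuous on $E$, the pair $(D,D_0)$ links $S$. Corollary \ref{crit} yields a critical point $u$ with $\J(u)>0=\J(0)$.
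\end{proof}

\begin{proof}[Proof of Theorem \ref{molti}]
The functional $\J$ is even. By Proposition \ref{geo1}, $\inf_{S_n}\J>0$ for all large $n$. For such $n$, take any subspace $V\subset E$ of dimension $n+1$. By Proposition \ref{geo2}, there is $R>1$ with $\J_1\le0$ on $\{u\in V:|u|_q=R\}$. Lemma \ref{int}, with $|\cdot|_*=|\cdot|_q$, and Corollary \ref{crit} give a critical point $u_n\in X$ with $\J(u_n)\ge\inf_{S_n}\J$. These levels tend to $+\infty$, and we pass to a subsequence along which they increase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mod0}]
The integrand in \eqref{model} is even and strictly convex in $\xi$, and it is $C^1$ in $(t,\xi)$ because $ps>1$. It satisfies $a\cdot\xi=pA$ and $0\le A_t\,t\le psA$. Hence $(H_0)$--$(H_7)$ hold, with $\alpha_2=1$ and $\alpha_3=\frac\mu p-(s+1)>0$. Conditions $(G_0)$--$(G_2)$ and \eqref{sub} hold with $q=\mu$, so Theorem \ref{molti} applies.
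\end{proof}

\begin{remark}
The proof also covers $p\ge N\ge2$, with any finite $q$. Take $r>p$, and let $\kappa$ be any finite number larger than both $q$ and $Nq/p$. Then \eqref{sob} still holds, and the proof of Proposition \ref{bound} ends with $M^{N(s+1)+\kappa-Nq/p}\le C$, where the exponent is positive.
\end{remark}

\end{document}
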